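\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{conventions}{Conventions}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}

\title{On Frobenius splittings of Fourier--Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krah and Vial proved that global $F$-regularity is a derived invariant of normal Gorenstein projective varieties in characteristic $p$, and recorded Patakfalvi's question whether the same holds for Frobenius splitting. This was known in special cases, such as abelian varieties and strict Calabi--Yau varieties. We prove it for all normal projective varieties over an algebraically closed field. The proof describes Frobenius splittings of $X$ in terms of equivariant natural transformations from the identity functor to the cyclic shift on $X^p$. For Gorenstein projective varieties over an arbitrary field of characteristic $p$ we prove more: the quasi-$F$-split height is a derived invariant, as is the action of Frobenius on the top cohomology of the powers of the canonical bundle. This uses topological Hochschild homology and generalizes a theorem of Antieau and Bragg on Calabi--Yau varieties.
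\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $p>0$ and $X$ a projective variety over $k$, with absolute Frobenius $F$. Following Mehta and Ramanathan \cite{MR}, one calls $X$ \emph{$F$-split} if the map
$$
\cO_X \to F_*\cO_X
$$
has an $\cO_X$-linear retraction. Toric varieties, flag varieties and ordinary abelian varieties are examples. The condition restores several results which otherwise fail in characteristic $p$, among them Kodaira vanishing for smooth varieties. See \cite{BK}.

Suppose that $Y$ is a second projective variety and that there is an equivalence
\begin{equation}
\label{equn-equivalence}
D^b_{Coh}(X) \cong D^b_{Coh}(Y).
\end{equation}
When $X$ and $Y$ are normal and Gorenstein, Krah and Vial showed that if one of them is globally $F$-regular, which is a strengthening of being $F$-split, then so is the other \cite[Corollary 12.20]{KV}. Patakfalvi asked whether being $F$-split is itself preserved by (\ref{equn-equivalence}), see \cite[Remark 12.21]{KV}. It is noted there that the answer is positive for abelian varieties and for strict Calabi--Yau varieties. In these cases being $F$-split means having height one, and the height of a Calabi--Yau variety is a derived invariant by work of Antieau and Bragg \cite{AntieauBragg}.

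In general there is no direct way to transport a splitting. Bragg proved that the only equivalences between smooth projective varieties which commute with Frobenius are compositions of shifts, isomorphisms and certain twists by line bundles \cite{Bragg}. Moreover, even the Hodge numbers of $X$ and $Y$ can differ in characteristic $p$, by examples of Addington and Bragg \cite{AddingtonBragg}.

In this paper we answer Patakfalvi's question. Our first result needs no Gorenstein or Cohen--Macaulay hypothesis.

\begin{thm}[See Theorem \ref{thm-split}]
\label{thm-intro-split}
Let $X, Y$ be normal projective varieties over an algebraically closed field of characteristic $p$ with $D^b_{Coh}(X) \cong D^b_{Coh}(Y)$. Then $X$ is $F$-split if and only if $Y$ is $F$-split.
\end{thm}

The proof is given in Sections \ref{section-cyclic} and \ref{section-split}. Suppose for simplicity that $X$ is smooth of dimension $n$, and let $G = \mathbf{Z}/p$ act on $X^p$ through the cyclic shift $\sigma$. We consider $G$-equivariant morphisms of Fourier--Mukai kernels
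$$
\theta : \operatorname{id} \to \sigma^*[(p-1)n].
$$
These form a vector space isomorphic to $H^0(X, \omega_X^{1-p})$, and hence to $\Hom(F_*\cO_X, \cO_X)$. We show that $X$ is $F$-split exactly when some $\theta$ is non-zero on $E^{\boxtimes p}$ for every non-zero object $E$ of the derived category of quasi-coherent sheaves (Theorem \ref{thm-criterion}). This condition does not mention Frobenius, and it passes to $Y$. The idea of recovering Frobenius from the cohomology of $\mathbf{Z}/p$ acting on a $p$th tensor power goes back to Steenrod's construction of power operations, and underlies Kaledin's non-commutative Cartier isomorphism \cite{Kaledin}. Equivariant powers of a Fourier--Mukai kernel were used by Ploog \cite{Ploog}.

For Gorenstein varieties we can allow any base field and prove a finer statement. Yobuko \cite{Yobuko} defined the \emph{quasi-$F$-split height} $\operatorname{ht}(X) \in \{1, 2, \dots\} \cup \{\infty\}$, which equals $1$ if and only if $X$ is $F$-split. We recall the definition in Section \ref{section-heights}.

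\begin{thm}[See Theorem \ref{thm-heights}]
\label{thm-intro-heights}
Let $X, Y$ be Gorenstein projective varieties over a field of characteristic $p$ with $D^b_{Coh}(X) \cong D^b_{Coh}(Y)$. Then they have the same dimension $n$, and the following hold:
\begin{enumerate}
    \item $\operatorname{ht}(X) = \operatorname{ht}(Y)$. In particular, $X$ is $F$-split if and only if $Y$ is.
    \item There are $k$-linear isomorphisms $H^n(X, \omega_X^m) \cong H^n(Y, \omega_Y^m)$ for $m \in \mathbf{Z}$ which commute with the Frobenius maps $H^n(\omega^m) \to H^n(\omega^{pm})$.
\end{enumerate}
\end{thm}

Yobuko proved that for a strict Calabi--Yau variety $\operatorname{ht}(X)$ is the height of the Artin--Mazur formal group, so (1) extends the theorem of Antieau and Bragg to varieties with arbitrary canonical bundle. We use their method of reading off Witt vector cohomology from topological Hochschild homology, but we apply it to the total spaces of $\omega_X^{\pm 1}$ in place of $X$. Part (2) has the following consequence for the spaces $S^0(X, \omega_X^m)$ of Frobenius stable pluricanonical forms studied by Hacon and Patakfalvi \cite{HP}.

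\begin{corollary}[See Corollary \ref{corollary-stable}]
Over a perfect field of characteristic $p$, the numbers $\dim S^0(X, \omega_X^m)$ are derived invariants of Gorenstein projective varieties.
\end{corollary}

The proofs of the two theorems share only Section \ref{section-prelims}. For varieties which are not Gorenstein, we do not treat heights greater than one or imperfect base fields.

\begin{conventions}
A variety is an integral separated scheme of finite type over $k$. Equivalences of derived categories are exact and $k$-linear. We write $D(X)$ for the unbounded derived category of quasi-coherent sheaves. If $X$ is projective, $\omega_X^\bullet$ is its dualizing complex relative to $k$. It equals $\omega_X[\dim X]$ on the Gorenstein locus, where $\omega_X$ is invertible. The symbol $X^p$ always denotes the $p$-fold product of $X$ over $k$.
\end{conventions}

\section{Preliminaries}
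\label{section-prelims}

Let $X, Y$ be quasi-projective varieties over $k$. A kernel $P \in D(X \times Y)$ defines a functor
$$
\Phi_P : D(X) \to D(Y), \hspace{3em} E \mapsto R\operatorname{pr}_{2*}(\operatorname{pr}_1^*E \Lot P).
$$
Composition of functors corresponds to the convolution $Q \circ P = R\operatorname{pr}_{13*}(\operatorname{pr}_{12}^*P \Lot \operatorname{pr}_{23}^*Q)$ of kernels. By a \emph{Fourier--Mukai equivalence} between $X$ and $Y$ we mean a pair $P \in D^b_{Coh}(X \times Y)$, $Q \in D^b_{Coh}(Y \times X)$ such that $Q \circ P$ and $P \circ Q$ are isomorphic to the structure sheaves of the diagonals.

If $X$ and $Y$ are projective, every equivalence (\ref{equn-equivalence}) gives rise to such a pair. Indeed, it restricts to an equivalence between the categories of perfect complexes, because these are the objects $E$ for which $\bigoplus_i \Hom(E, E'[i])$ is finite-dimensional for all $E' \in D^b_{Coh}$. By a theorem of Lunts and Orlov \cite[Corollary 9.13]{LO} (see also \cite{Ballard}), this restriction and its inverse are isomorphic to functors defined by bounded coherent kernels $P$ and $Q$. Then $Q \circ P$ induces the identity functor on perfect complexes. Evaluating on large powers of an ample line bundle shows that $Q \circ P$ is a sheaf, with the same graded module as $\cO_\Delta$. The same applies to $P \circ Q$.

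The next lemma rests on the compatibility of equivalences with Serre duality, as in \cite{BO} and \cite{Ballard}.

\begin{lemma}
\label{lemma-gorenstein}
Let $(P, Q)$ be a Fourier--Mukai equivalence between projective varieties $X$ and $Y$, and let $U \subset X$, $V \subset Y$ be the Gorenstein loci. Then $\dim X = \dim Y$, and the restrictions of $P$ and $Q$ form a Fourier--Mukai equivalence between $U$ and $V$.
\end{lemma}

\begin{proof}
Put $n = \dim X$. The functor $\Phi = \Phi_P : D(X) \to D(Y)$ is an equivalence, so it preserves compact objects, that is, perfect complexes. For $E$ perfect, Grothendieck duality says that $E \Lot \omega_X^\bullet$ represents the functor $\Hom(E, -)^\vee$ on $D(X)$. Therefore
\begin{equation}
\label{equn-serre}
\Phi(E \Lot \omega_X^\bullet) \cong \Phi(E) \Lot \omega_Y^\bullet.
\end{equation}

Take a closed point of $\operatorname{Supp} P$ whose image $x \in X$ lies in $U$, and let $y$ be its image in $Y$. Such points exist since $\Phi$ kills no non-zero object. Let $E$ be the quotient of $\cO_{X,x}$ by a system of parameters. This is a perfect complex on $X$ supported at $x$, and $E \Lot \omega_X^\bullet \cong E[n]$. The complex $\operatorname{pr}_1^*E \Lot P \Lot \operatorname{pr}_2^*k(y)$ has finite support and is non-zero by Nakayama's Lemma. Its cohomology is that of $M = \Phi(E) \Lot k(y)$, so $M$ is a non-zero perfect complex of $k(y)$-vector spaces. By (\ref{equn-serre}),
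$$
M \otimes_{k(y)} (\omega_Y^\bullet \Lot k(y)) \cong M[n].
$$
It follows that $\omega_Y^\bullet \Lot k(y) \cong k(y)[n]$, and so $\omega_{Y,y}^\bullet \cong \cO_{Y,y}[n]$. Thus $y \in V$ and $\dim Y = n$.

We have shown that $P|_{U \times Y}$ is supported in $U \times V$. The complex on $U \times Y \times U$ whose direct image is $(Q \circ P)|_{U \times U}$ is therefore supported in $U \times V \times U$, and so
$$
Q|_{V \times U} \circ P|_{U \times V} \cong (Q \circ P)|_{U \times U} \cong \cO_\Delta.
$$
Exchanging $P$ and $Q$ gives the other isomorphism.
\end{proof}

\section{Cyclic powers}
\label{section-cyclic}

In this section and the next, $k$ is algebraically closed. Let $G = \mathbf{Z}/p$ with generator $\sigma$, and fix a non-zero class $u \in H^{p-1}(G, k)$. All powers of $u$ are non-zero, since $H^*(G, k)$ is a polynomial ring if $p = 2$ and its even part is a polynomial ring if $p$ is odd.

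For a quasi-projective scheme $Z$ with a $G$-action, write $D_G(Z)$ for the derived category of equivariant quasi-coherent sheaves. Derived pullbacks and tensor products can be computed with equivariant flat resolutions, and derived direct images with \v{C}ech complexes of $G$-stable affine covers. These operations commute with the forgetful functor to $D(Z)$, which reflects isomorphisms. So base change, the projection formula and the calculus of kernels hold equivariantly. If $Z$ is affine and $M \in D_G(Z)$, then
$$
\Hom_{D_G(Z)}(\cO_Z, M[i]) = H^i(G, \Gamma(Z, M)).
$$
Since $G$ is abelian, $\sigma : Z \to Z$ is an equivariant morphism, and the linearization gives a natural isomorphism
\begin{equation}
\label{equn-linearization}
\sigma^*M \cong M \quad \text{in } D_G(Z).
\end{equation}

For a quasi-projective variety $U$, let $G$ act on $U^p$ by cyclic permutation. A complex $E$ of quasi-coherent sheaves on $U$ gives an equivariant complex $E^{\boxtimes p}$ on $U^p$. This construction preserves quasi-isomorphisms, so it defines a (non-additive) functor $D(U) \to D_G(U^p)$. It commutes with derived pullbacks and tensor products, and with derived direct images by the K\"unneth formula. Hence, for kernels $P$ and $Q$, there are equivariant isomorphisms
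\begin{equation}
\label{equn-powers}
Q^{\boxtimes p} \circ P^{\boxtimes p} \cong (Q \circ P)^{\boxtimes p}, \hspace{3em} \Phi_{P^{\boxtimes p}}(E^{\boxtimes p}) \cong \Phi_P(E)^{\boxtimes p}.
\end{equation}

For the rest of the section let $U$ be a Gorenstein quasi-projective variety of dimension $n \geq 1$, and put
$$
Z = U^p, \hspace{3em} d = (p-1)n.
$$
The following is standard.

\begin{lemma}
\label{lemma-steenrod}
\begin{enumerate}
    \item For a $k$-vector space $R$, the map $R \to H^d(G, R^{\otimes p})$, $f \mapsto f^{\otimes p} u^n$, is an additive bijection.
    \item Let $M$ be a complex of $k$-vector spaces and $g \in M^0$ a cocycle with non-zero class. Then $g^{\otimes p}u^n \neq 0$ in $H^d(G, M^{\otimes p})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $(e_i)$ of $R$. The group $G$ permutes the induced basis of $R^{\otimes p}$, fixing the vectors $e_i^{\otimes p}$ and acting freely on the others. So the classes $e_i^{\otimes p}u^n$ form a basis of $H^d(G, R^{\otimes p})$, and the map in (1) sends $\sum c_i e_i$ to $\sum c_i^p e_i^{\otimes p}u^n$. This proves (1) because $k$ is perfect. In (2), the map of complexes $g : k \to M$ has a retraction, whose $p$th tensor power is an equivariant retraction of $g^{\otimes p} : k \to M^{\otimes p}$.
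\end{proof}

Let $\Delta \subset Z \times Z$ be the diagonal, and let $\Gamma \subset Z \times Z$ be the image of the equivariant closed immersion $\gamma = (\sigma, \operatorname{id})$. The scheme $\delta = \gamma^{-1}(\Delta) \subset Z$ is the small diagonal. It has codimension $d$, and we identify it with $U$. Define
$$
\Theta(U) = \Hom_{D_G(Z \times Z)}(\cO_\Delta, \cO_\Gamma[d]), \hspace{3em} \cN = \mathcal{E}xt^d_Z(\cO_\delta, \cO_Z).
$$
Since $U$ and $Z$ are Gorenstein, duality for the closed immersion $\delta \to Z$ shows that $\cN \cong \omega_U^{1-p}$ is a line bundle on $U$.

\begin{lemma}
\label{lemma-theta}
There are natural isomorphisms
$$
H^0(U, \cN) \xleftarrow{\cong} \Hom_{D_G(Z)}(\cO_\delta, \cO_Z[d]) \xrightarrow{\cong} \Theta(U),
$$
where the second takes $s$ to the composition $\cO_\Delta \to \gamma_*\cO_\delta \xrightarrow{\gamma_*s} \cO_\Gamma[d]$.
\end{lemma}

\begin{proof}
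By adjunction $\Theta(U) = \Hom_{D_G(Z)}(C, \cO_Z[d])$ with $C = L\gamma^*\cO_\Delta$, and the second map is composition with $C \to \mathcal{H}^0(C) = \cO_\delta$. The cohomology sheaves of $C$ are coherent, lie in degrees $\leq 0$, and are supported on $\delta$. As $Z$ is Cohen--Macaulay, we have $\mathcal{E}xt^i(\mathcal{M}, \cO_Z) = 0$ for $i < d$ and every coherent sheaf $\mathcal{M}$ supported on $\delta$. Therefore $R\mathcal{H}om(\cO_\delta, \cO_Z)$ and $R\mathcal{H}om(C, \cO_Z)$ have no cohomology in degrees $< d$, and the map between them identifies their cohomology sheaves in degree $d$ with $\cN$. Applying $R\Gamma(G, R\Gamma(Z, -))$, we find that both $\Hom$ groups equal $H^0(U, \cN)^G$. Finally, $\sigma$ acts $\cO_U$-linearly on the line bundle $\cN$, so it acts by a function whose $p$th power is $1$. This function is $1$ because $U$ is reduced.
\end{proof}

The kernels $\cO_\Delta$ and $\cO_\Gamma$ define the functors $\operatorname{id}$ and $\sigma^*$ on $D_G(Z)$. So, using (\ref{equn-linearization}), each $\theta \in \Theta(U)$ gives morphisms
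$$
\theta_M : M \to \sigma^*M[d] \cong M[d]
$$
which are natural in $M \in D_G(Z)$. Their formation commutes with restriction to $Z_0 = U_0^p$ for $U_0 \subset U$ open, since $\Delta$ and $\Gamma$ meet $Z \times Z_0$ only inside $Z_0 \times Z_0$. If $\theta$ corresponds to $s$ in Lemma \ref{lemma-theta}, then pushing forward along $\operatorname{pr}_2$ shows that $\theta_{\cO_Z}$ is the composition
\begin{equation}
\label{equn-thetaO}
\cO_Z \to \cO_\delta \xrightarrow{s} \cO_Z[d].
\end{equation}

Now let $U_0 = \Spec R$ be affine. The restriction of $\theta_{\cO_Z}$ to $Z_0$ is a class in $H^d(G, R^{\otimes p})$. By Lemma \ref{lemma-steenrod} there is a unique $\tau(\theta) \in R$ such that
\begin{equation}
\label{equn-tau}
\theta_{\cO_Z}|_{Z_0} = \tau(\theta)^{\otimes p}u^n.
\end{equation}
This is compatible with shrinking $U_0$. Applying Lemma \ref{lemma-theta} to the open subsets of $U$, we obtain an additive map of sheaves $\tau : \cN \to \cO_U$. For $g \in R$, the invariant function $g^{\otimes p}$ restricts to $g^p$ on $\delta$, so (\ref{equn-thetaO}) gives $\tau(g^ps) = g\tau(s)$. In other words,
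$$
\tau : F_*\cN \to \cO_U
$$
is $\cO_U$-linear. The next lemma says that, on the smooth locus, $\tau$ is the Cartier operator up to a unit.

\begin{lemma}
\label{lemma-cartier}
The map
$$
F_*\cN \to \mathcal{H}om(F_*\cO_U, \cO_U), \hspace{3em} s \mapsto (f \mapsto \tau(fs))
$$
is an isomorphism over the smooth locus of $U$.
\end{lemma}

\begin{proof}
Over the smooth locus both sides are vector bundles of rank $p^n$, so it suffices to prove injectivity on the fiber at a smooth closed point $x$. Let $t_1, \dots, t_n$ be local coordinates at $x$. The fiber of $F_*\cN$ is a free module of rank one over $k[t_1, \dots, t_n]/(t_1^p, \dots, t_n^p)$. Every non-zero element of this module has a multiple which spans its socle. Thus we need only show that
\begin{equation}
\label{equn-socle}
\tau((t_1 \cdots t_n)^{p-1}s_0)(x) \neq 0
\end{equation}
for one, and hence every, local generator $s_0$ of $\cN$.

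For a local section $s$ of $\cN$, the class $\tau(s)(x)^p u^n \in H^d(G, k)$ is the restriction of (\ref{equn-thetaO}) to the fixed point $z = (x, \dots, x)$. By flat base change it can be computed over the completed local ring of $Z$ at $z$. This ring, its $G$-action and the ideal of $\delta$ depend only on $\widehat{\cO}_{U,x} = k[[t_1, \dots, t_n]]$. So we may assume that $U = \mathbf{A}^n$ and that $x$ is the origin.

Suppose first that $n = 1$. Then $Z = \Spec S$, where $S$ is the symmetric algebra of the regular representation $k[G]$. Write $S_j$ for its part of degree $j$ and $I \subset k[G]$ for the augmentation ideal. The ideal of $\delta$ is generated by $I$, and we have the equivariant Koszul resolution
$$
0 \to \textstyle\bigwedge^{p-1} I \otimes S \to \cdots \to I \otimes S \to S \to k[t] \to 0.
$$
The one-dimensional representation $\bigwedge^{p-1}I$ is trivial, and the Yoneda class of this sequence is a generator $s_0$ of $\cN$. For $s = t^{p-1}s_0$, the class (\ref{equn-thetaO}) is therefore, up to sign, the image of $t^{p-1}$ under the iterated connecting map $H^0(G, k[t]) \to H^{p-1}(G, S)$. The resolution is the direct sum of its homogeneous parts, and $t^{p-1}$ belongs to the part
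$$
0 \to k \to \textstyle\bigwedge^{p-2} I \otimes S_1 \to \cdots \to I \otimes S_{p-2} \to S_{p-1} \to k\,t^{p-1} \to 0.
$$
For $1 \leq j \leq p-1$ the group $G$ permutes the monomials of degree $j$ freely. So $S_j$ is a free $k[G]$-module, and hence so is every term of this sequence other than the two outer ones. The iterated connecting map on Tate cohomology is then an isomorphism
$$
k\,t^{p-1} = \widehat{H}^0(G, k\,t^{p-1}) \xrightarrow{\cong} H^{p-1}(G, k).
$$
Thus the class (\ref{equn-thetaO}) is $cu$ for a constant $c \neq 0$.

For general $n$, the Koszul resolution of $\cO_\delta$ is the tensor product of $n$ copies of the one above, with $G$ acting diagonally. The class (\ref{equn-thetaO}) of $(t_1 \cdots t_n)^{p-1}s_0$ is the product $\pm(cu)^n$, which is non-zero. This proves (\ref{equn-socle}).
\end{proof}

\section{Proof that splittings are preserved}
\label{section-split}

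We can now characterize $F$-split varieties without reference to Frobenius.

\begin{thm}
\label{thm-criterion}
Let $X$ be a normal projective variety of dimension $n \geq 1$ over $k$, with Gorenstein locus $U$. The following are equivalent.
\begin{enumerate}
    \item $X$ is $F$-split.
    \item There is a $\theta \in \Theta(U)$ such that $\theta_{E^{\boxtimes p}} \neq 0$ for every non-zero $E \in D(U)$.
\end{enumerate}
\end{thm}

\begin{proof}
The smooth locus $X^{sm}$ is contained in $U$, and its complement in $X$ has codimension at least two. Since $X$ is normal and $\cN$ is a line bundle on $U$, Lemmas \ref{lemma-theta} and \ref{lemma-cartier} give bijections
$$
\Theta(U) = H^0(X^{sm}, \cN) = \Hom(F_*\cO_{X^{sm}}, \cO_{X^{sm}}) = \Hom(F_*\cO_X, \cO_X).
$$
If $\theta$ corresponds to $\psi : F_*\cO_X \to \cO_X$, then $\tau(\theta) = \psi(1)$, which is an element of $H^0(X, \cO_X) = k$. So $X$ is $F$-split if and only if $\tau(\theta) \neq 0$ for some $\theta$. It remains to show that $\tau(\theta) \neq 0$ if and only if $\theta$ has the property in (2).

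Suppose $\tau(\theta) = c \neq 0$, and let $E \in D(U)$ be non-zero. Shifting $E$ only shifts $E^{\boxtimes p}$, so we may assume that $H^0(U_0, E) \neq 0$ for some affine open $U_0 \subset U$. Put $Z_0 = U_0^p$ and $M = \Gamma(U_0, E)$, and choose a cocycle $g \in M^0$ with non-zero class. It defines an equivariant map $g^{\boxtimes p} : \cO_{Z_0} \to E^{\boxtimes p}|_{Z_0}$. By naturality of $\theta$ and (\ref{equn-tau}), we have over $Z_0$
$$
\theta_{E^{\boxtimes p}} \circ g^{\boxtimes p} = g^{\boxtimes p}[d] \circ \theta_{\cO_{Z_0}} = c^p\, g^{\otimes p}u^n \in H^d(G, M^{\otimes p}).
$$
This is non-zero by Lemma \ref{lemma-steenrod}(2), so $\theta_{E^{\boxtimes p}} \neq 0$.

Suppose instead that $\tau(\theta) = 0$. Let $j : U_0 \to U$ be a non-empty affine open and take $E = j_*\cO_{U_0}$. Then $E^{\boxtimes p}$ is the derived direct image of $\cO_{Z_0}$ under the affine open immersion $Z_0 \to Z$. By adjunction, restriction to $Z_0$ is a bijection
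$$
\Hom_{D_G(Z)}(E^{\boxtimes p}, E^{\boxtimes p}[d]) \to \Hom_{D_G(Z_0)}(\cO_{Z_0}, \cO_{Z_0}[d]).
$$
It takes $\theta_{E^{\boxtimes p}}$ to $\theta_{\cO_{Z_0}}$, which is zero by (\ref{equn-tau}). So $\theta$ does not have the property in (2).
\end{proof}

\begin{thm}
\label{thm-split}
Let $X, Y$ be normal projective varieties over an algebraically closed field of characteristic $p$ with $D^b_{Coh}(X) \cong D^b_{Coh}(Y)$. If $X$ is $F$-split, then so is $Y$.
\end{thm}

\begin{proof}
By Lemma \ref{lemma-gorenstein}, $X$ and $Y$ have the same dimension $n$, and there is a Fourier--Mukai equivalence $(P, Q)$ between their Gorenstein loci $U$ and $V$. We may assume $n \geq 1$. Put $\mathbf{P} = P^{\boxtimes p}$ and $\mathbf{Q} = Q^{\boxtimes p}$. By (\ref{equn-powers}) these are mutually inverse equivariant kernels, so $\Phi_{\mathbf{P}} : D_G(U^p) \to D_G(V^p)$ is an equivalence.

Write $\Delta, \Gamma \subset U^p \times U^p$ and $\Delta', \Gamma' \subset V^p \times V^p$ for the subschemes defined in Section \ref{section-cyclic}. We have
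$$
\mathbf{P} \circ \cO_\Gamma \cong (\sigma^{-1} \times \operatorname{id})^*\mathbf{P}, \hspace{3em} \cO_{\Gamma'} \circ \mathbf{P} \cong (\operatorname{id} \times \sigma)^*\mathbf{P}.
$$
The second object is the pullback of the first along $\sigma \times \sigma$. So the two are isomorphic in $D_G(U^p \times V^p)$ by (\ref{equn-linearization}). Consequently
$$
\mathbf{P} \circ \cO_\Delta \circ \mathbf{Q} \cong \cO_{\Delta'}, \hspace{3em} \mathbf{P} \circ \cO_\Gamma \circ \mathbf{Q} \cong \cO_{\Gamma'}.
$$

Choose $\theta \in \Theta(U)$ as in Theorem \ref{thm-criterion}(2). The integer $d = (p-1)n$ is the same for $U$ and $V$, so these isomorphisms turn $\mathbf{P} \circ \theta \circ \mathbf{Q}$ into an element $\theta' \in \Theta(V)$. Let $E' \in D(V)$ be non-zero. Then $E = \Phi_Q(E')$ is non-zero, and $\Phi_{\mathbf{Q}}(E'^{\boxtimes p}) \cong E^{\boxtimes p}$ by (\ref{equn-powers}). Hence, up to isomorphisms of its source and target, $\theta'_{E'^{\boxtimes p}}$ is the morphism $\Phi_{\mathbf{P}}(\theta_{E^{\boxtimes p}})$. This is non-zero because $\Phi_{\mathbf{P}}$ is faithful. Thus $Y$ is $F$-split by Theorem \ref{thm-criterion}.
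\end{proof}

\section{Heights of Gorenstein varieties}
\label{section-heights}

In this section $k$ is any field of characteristic $p$, and $X$ is a Gorenstein projective variety of dimension $n$ over $k$. For Witt vectors of $\mathbf{F}_p$-algebras we write $R : W_{r+1} \to W_r$ for restriction and $\varphi : W_r \to W_r$ for the endomorphism induced by Frobenius.

Following \cite{Yobuko}, $X$ is \emph{$r$-quasi-$F$-split} if there is a $W_r\cO_X$-linear map $\psi : \varphi_*W_r\cO_X \to \cO_X$ with $\psi \circ \varphi = R^{r-1}$. The height $\operatorname{ht}(X)$ is the least $r \geq 1$ for which this holds, and is $\infty$ if there is none.

Fix a sign $\epsilon = \pm 1$ and put
$$
L = \omega_X^\epsilon, \hspace{2em} \pi : T_X = \Spec_X \bigoplus_{m \geq 0} L^m \to X, \hspace{2em} H_r(X) = H^n(X, \pi_*W_r\cO_{T_X}).
$$
The group $\mathbf{G}_m$ acts on $T_X$, and the induced grading of $H_1(X)$ is $\bigoplus_{m \geq 0} H^n(X, L^m)$. We first express the height in terms of these groups. This is a form of the cohomological criterion for quasi-$F$-splitting used in \cite{KTTWYY}.

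\begin{lemma}
\label{lemma-heightcriterion}
Take $\epsilon = 1$. Then $X$ is $r$-quasi-$F$-split if and only if
$$
H^n(X, \omega_X) \cap R^{r-1}\big(\operatorname{Ker}(\varphi : H_r(X) \to H_r(X))\big) = 0 \quad \text{in } H_1(X).
$$
\end{lemma}

\begin{proof}
Define a quasi-coherent $W_r\cO_X$-module $\mathcal{Q}$ by the exact sequence
\begin{equation}
\label{equn-pushout}
W_r\cO_X \xrightarrow{(\varphi, -R^{r-1})} \varphi_*W_r\cO_X \oplus \cO_X \to \mathcal{Q} \to 0.
\end{equation}
Since $\varphi(\operatorname{Ker}R^{r-1}) = pW_r\cO_X$, we have $\mathcal{Q} = \varphi_*(W_r\cO_X/p)$. This is killed by $\operatorname{Ker}R^{r-1}$, so it is an $\cO_X$-module. By construction, $X$ is $r$-quasi-$F$-split if and only if $\Hom(\mathcal{Q}, \cO_X) \to \Hom(\cO_X, \cO_X)$ is surjective. By Serre duality this holds if and only if
\begin{equation}
\label{equn-injective}
H^n(X, \omega_X) \to H^n(X, \mathcal{Q} \otimes \omega_X)
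\end{equation}
is injective.

The sheaf $\pi_*W_r\cO_{T_X}$ is the direct sum of subsheaves $\mathcal{W}_w$ indexed by $w \in \mathbf{Z}[1/p]$, where $\mathcal{W}_w$ consists of the vectors $(a_0, \dots, a_{r-1})$ with $a_i$ homogeneous of degree $p^iw$. Indeed, the $\mathcal{W}_w$ are subgroups because the Witt addition polynomials are weighted homogeneous, and one checks that the sum is direct and exhaustive on the graded pieces of the Verschiebung filtration. The map $R$ preserves $w$, and $\varphi$ multiplies it by $p$. So the intersection in the statement equals
\begin{equation}
\label{equn-weightone}
R^{r-1}\big(\operatorname{Ker}(\varphi : H^n(X, \mathcal{W}_1) \to H^n(X, \mathcal{W}_p))\big).
\end{equation}

If $\ell$ is a local generator of $\omega_X$, then $\mathcal{W}_1$ and $\mathcal{W}_p$ are locally the free $W_r\cO_X$-modules on the Teichm\"uller vectors $[\ell]$ and $[\ell^p] = \varphi[\ell]$. Tensoring (\ref{equn-pushout}) with $\mathcal{W}_1$ therefore gives an exact sequence
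$$
\mathcal{W}_1 \xrightarrow{(\varphi, -R^{r-1})} \varphi_*\mathcal{W}_p \oplus \omega_X \to \mathcal{Q} \otimes \omega_X \to 0.
$$
The functor $H^n(X, -)$ is right exact, so (\ref{equn-weightone}) is the kernel of (\ref{equn-injective}).
\end{proof}

Now let $Y$ be a Gorenstein projective variety with $D^b_{Coh}(X) \cong D^b_{Coh}(Y)$. It has dimension $n$ by Lemma \ref{lemma-gorenstein}. Define $T_Y$ and $H_r(Y)$ using the same sign $\epsilon$. We write $\Perf(-)$ for the dg category of perfect complexes and $\HH$ for Hochschild homology over $k$. For $\epsilon = -1$, the algebra $B$ in the next proof is Keller's Calabi--Yau completion \cite{KellerCY}.

\begin{lemma}
\label{lemma-totalspace}
There is a $k$-linear quasi-equivalence $\Perf(T_X) \simeq \Perf(T_Y)$ such that the induced isomorphism $\HH_*(T_X) \cong \HH_*(T_Y)$ respects the gradings defined by the actions of $\mathbf{G}_m$.
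\end{lemma}

\begin{proof}
Choose a bounded complex of vector bundles $E$ which generates $D(X)$. Since $\pi$ is affine, $\pi^*E$ generates $D(T_X)$. So $\Perf(T_X) \simeq \Perf(B)$ for the dg algebra
$$
B = R\Hom(\pi^*E, \pi^*E) = \bigoplus_{m \geq 0} B_m, \hspace{3em} B_m = R\Hom(E, E \otimes L^m).
$$
We compute $B$ with the \v{C}ech complex of an affine cover of $X$, so that it is graded by $m$. This grading comes from the action of $\mathbf{G}_m$ on the pair $(T_X, \pi^*E)$, so the isomorphism $\HH_*(B) \cong \HH_*(T_X)$ is graded.

Put $A = B_0$. As $E$ is a compact generator, the evaluation map $B_1 \Lot_A E \to E \otimes L$ is an isomorphism. Applying $R\Hom(E, - \otimes L^m)$ shows that the multiplication $B_1 \Lot_A B_m \to B_{m+1}$ is a quasi-isomorphism. Thus $B$ is quasi-isomorphic, compatibly with the grading, to the tensor algebra over $A$ of a cofibrant resolution of the bimodule $B_1$. For $\epsilon = 1$, Serre duality identifies this bimodule with $\Hom_k(A, k)[-n]$. For $\epsilon = -1$, it is the inverse of that invertible bimodule. In either case the graded dg algebra $B$ is determined up to quasi-isomorphism by $A$ and $n$.

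Finally, let $(P, Q)$ be a Fourier--Mukai equivalence between $X$ and $Y$. The functor $\Phi_P$ lifts to the dg enhancements, so $\Phi_P(E)$ is a compact generator of $D(Y)$ whose endomorphism dg algebra is quasi-isomorphic to $A$. Using this generator for $Y$ leads to the same $B$ up to graded quasi-isomorphism.
\end{proof}

We need the following facts about the spectra $\TR^r$ built from topological Hochschild homology at the prime $p$. See also \cite{AntieauBragg}, where they are applied to smooth proper varieties.

\begin{thm}[Blumberg--Mandell \cite{BM}, Hesselholt--Madsen \cite{HM}]
\label{thm-tr}
For $r \geq 1$ there are functors $\TR^r$ from small dg categories to spectra, with natural transformations $R, F : \TR^{r+1} \to \TR^r$, such that:
\begin{enumerate}
    \item $\TR^r$ takes Morita equivalences to equivalences, and $\TR^1$ is topological Hochschild homology.
    \item On separated Noetherian schemes, $T \mapsto \TR^r(\Perf(T))$ satisfies Zariski descent.
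    \item For a commutative ring $S$, the spectrum $\TR^r(S)$ is connective, and there is a natural isomorphism $\pi_0\TR^r(S) \cong W_r(S)$ under which $R$ and $F$ become the restriction and Frobenius maps $W_{r+1}(S) \to W_r(S)$.
\end{enumerate}
\end{thm}

\begin{lemma}
\label{lemma-witt}
There are isomorphisms of groups $H_r(X) \cong H_r(Y)$ for $r \geq 1$ which commute with $R$ and $\varphi$. For $r = 1$ the isomorphism is $k$-linear and graded.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-tr}, the assignment $U \mapsto \TR^r(\Perf(\pi^{-1}U))$ is a Zariski sheaf of spectra on $X$. Since $\pi$ is affine, its homotopy sheaves vanish in negative degrees, and its homotopy sheaf in degree zero is $\pi_*W_r\cO_{T_X}$. Sheaves on $X$ have no cohomology in degrees greater than $n$. So the descent spectral sequence gives isomorphisms
\begin{equation}
\label{equn-bottom}
\pi_{-n}\TR^r(\Perf(T_X)) \cong H_r(X)
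\end{equation}
compatible with $R$ and $F$, and likewise for $Y$. Lemma \ref{lemma-totalspace} now yields isomorphisms $H_r(X) \cong H_r(Y)$ which commute with $R$ and $F$. In characteristic $p$ we have $F = \varphi \circ R$, and $R : H_{r+1} \to H_r$ is surjective because $H^n$ is right exact. Hence the isomorphisms commute with $\varphi$.

For the last statement, use the natural map $\TR^1 \to \HH$ on $k$-linear dg categories, which is an isomorphism on $\pi_0$ for commutative $k$-algebras. Hochschild homology also satisfies Zariski descent \cite{KellerHH}, so the same spectral sequence identifies (\ref{equn-bottom}) for $r = 1$ with the graded vector space $\HH_{-n}(T_X)$. The isomorphism $H_1(X) \cong H_1(Y)$ is thus the one induced on $\HH_{-n}$, which is $k$-linear and graded by Lemma \ref{lemma-totalspace}.
\end{proof}

\begin{thm}
\label{thm-heights}
Let $X, Y$ be Gorenstein projective varieties over a field $k$ of characteristic $p$ with $D^b_{Coh}(X) \cong D^b_{Coh}(Y)$, and let $n$ be their common dimension. Then $\operatorname{ht}(X) = \operatorname{ht}(Y)$. Moreover, there are $k$-linear isomorphisms $H^n(X, \omega_X^m) \cong H^n(Y, \omega_Y^m)$ for $m \in \mathbf{Z}$ which commute with Frobenius.
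\end{thm}

\begin{proof}
For $\epsilon = 1$, the isomorphisms of Lemma \ref{lemma-witt} identify the intersections appearing in Lemma \ref{lemma-heightcriterion} for $X$ and for $Y$. So for every $r$, the variety $X$ is $r$-quasi-$F$-split if and only if $Y$ is. The second statement is the case $r = 1$ of Lemma \ref{lemma-witt}, taking $\epsilon = 1$ for $m \geq 0$ and $\epsilon = -1$ for $m < 0$.
\end{proof}

For $k$ perfect, let $S^0(X, \omega_X^m) \subset H^0(X, \omega_X^m)$ be the intersection over all $e \geq 1$ of the images of the trace maps
$$
H^0(X, \omega_X^{1 + p^e(m-1)}) \to H^0(X, \omega_X^m)
$$
of the iterates of Frobenius.

\begin{corollary}
\label{corollary-stable}
In the situation of Theorem \ref{thm-heights}, assume $k$ is perfect. Then $\dim S^0(X, \omega_X^m) = \dim S^0(Y, \omega_Y^m)$ for all $m \in \mathbf{Z}$.
\end{corollary}

\begin{proof}
The trace maps are Serre dual to the maps $F^e : H^n(X, \omega_X^{1-m}) \to H^n(X, \omega_X^{p^e(1-m)})$, and their images decrease with $e$. So $\dim S^0(X, \omega_X^m)$ is the rank of $F^e$ for $e \gg 0$. This rank is the same for $X$ and $Y$ by Theorem \ref{thm-heights}.
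\end{proof}

\end{document}
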